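\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[vmargin=1in,hmargin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathcal M}
\newcommand{\Xt}{\widetilde{\mathbb X}}
\newcommand{\Bb}{\overline B}
\newcommand{\Zh}{\widehat{\Z}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\se}{\mathsf e}
\newcommand{\sff}{\mathsf f}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
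\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hol}{hol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Congruence Veech fibrations of every level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Veech surface and an integer $m\ge3$ determine a complex surface fibered over the level $m$ cover of a Teichm\"uller curve. For the known algebraically primitive Veech surfaces, Freedman and Lucas computed its invariants when $m$ is an odd inert prime. We compute them for every $m$. The main step is to find the congruence closure of the Veech groups of the genus two Weierstrass curves: for every nonsquare discriminant $D>8$, it is the full stabilizer of the spin structure. We also prove that the congruence fibrations of all algebraically primitive Veech surfaces, known or not, are minimal of general type, and that exactly one of them is simply connected.
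\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main problem and results}
Let $(X,\omega)$ be a Veech surface of genus $g\ge2$ with Teichm\"uller curve $C\to\M_g$. For $m\ge3$, the kernel of the monodromy representation
\[
\rho_m:\Aff^+(X,\omega)\to\Aut(H_1(X;\Z/m\Z))
\]
defines a finite cover $B_m\to C$. The family of curves over $B_m$ extends to a semistable family $\Xt_m\to\Bb_m$ with smooth total space. This construction goes back to M\"oller \cite{Mo1}. Freedman and Lucas \cite{FL} call $\Xt_m$ the \emph{level $m$ congruence Veech fibration} and study it as a complex surface. Its invariants are governed by the degree $d_m$ of $B_m\to C$, and so by the image of $\rho_m$.

The surface $(X,\omega)$ is \emph{algebraically primitive} if its trace field $K$ has degree $g$. The known examples are:
\begin{enumerate}[label=(\roman*)]
\item the generators of the Weierstrass curves $W_D\subset\M_2$, for nonsquare discriminants $D$;
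\item the regular $n$-gon surfaces (doubled when $n$ is odd), where $n=q$ or $n=2q$ for a prime $q\ge5$, or $n\ge8$ is a power of $2$;
\item the sporadic surfaces $E_7$ and $E_8$.
\end{enumerate}
The double pentagon generates $W_5$, and the octagon generates $W_8$. The main theorem of Freedman and Lucas \cite[Theorem 1.3]{FL} computes the invariants of $\Xt_m$ for these families when $m$ is an odd prime that is inert in $K$. This leaves the following problem.

\begin{problem}\label{prob}
Find the image of $\rho_m$ and the invariants of $\Xt_m$ for all $m\ge3$.
\end{problem}

We solve Problem \ref{prob} for all three families. The principal case is (i), where the Veech groups have unbounded covolume and no general list of generators is available. Here $H_1(X;\Z)$ is free of rank two over the quadratic order $O_D$. The affine group acts through $\SL_2(O_D)$ and preserves the spin structure of $\omega$, a quadratic form on $H_1(X;\F_2)$. We show that there is no other congruence condition.

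\begin{theorem}\label{thm:W}
Let $D>8$ be a nonsquare discriminant, and let $(X,\omega)$ generate a component $C$ of $W_D$. The closure of $\Aff^+(X,\omega)$ in $\Aut(H_1(X;\Zh))$ is the stabilizer of the spin structure in $\SL_2(O_D\otimes\Zh)$. Consequently, for every $m\ge3$,
\[
d_m=\frac{m^6}{2\iota}\prod_{p\mid m}\Big(1-\frac1{p^2}\Big)\Big(1-\Big(\frac Dp\Big)\frac1{p^2}\Big),\qquad
\iota=\begin{cases}1&m\text{ odd},\\3&m\text{ even},\ D\equiv1\ (\mathrm{mod}\ 8),\\6&\text{otherwise}.\end{cases}
\]
If $C$ has $c$ cusps, then $\Xt_m$ has Euler characteristic and signature
\[
e(\Xt_m)=-d_m\Big(\frac{26}3\chi(C)+\frac{2c}m\Big),\qquad \sigma(\Xt_m)=4d_m\,\chi(C).
\]
\end{theorem}

Here $(\frac Dp)$ is the Kronecker symbol. The numbers $\chi(C)$ and $c$ were computed by Bainbridge \cite{Bai} and McMullen \cite{Mc1}. The hypothesis $D>8$ is sharp: for $D=5$ and $D=8$ the closure has index $12$ and $4$ in the stabilizer. These two cases belong to family (ii), and are included in the next theorem.

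\begin{theorem}\label{thm:known}
Let $(X,\omega)$ belong to one of the families (i)--(iii). For every $m\ge3$:
\begin{itemize}
\item $\Xt_m$ is a minimal surface of general type;
\item the map $\pi_1(\Xt_m)\to\pi_1(\Bb_m)$ is an isomorphism;
\item the degree $d_m$, the Euler characteristic and the signature are given by Tables \ref{tab:index} and \ref{tab:inv}.
\end{itemize}
\end{theorem}

The qualitative statements do not depend on a list of examples.

\begin{theorem}\label{thm:all}
Let $(X,\omega)$ be any algebraically primitive Veech surface of genus $g\ge2$, and let $m\ge3$.
\begin{enumerate}[label=(\alph*)]
\item $\Xt_m$ is a minimal surface of general type.
\item $\Bb_m$ has genus zero if and only if $C=W_5$ and $m=3$.
\item If $\omega$ has at most two zeros, then $\pi_1(\Xt_m)\to\pi_1(\Bb_m)$ is an isomorphism.
\end{enumerate}
\end{theorem}

Every known example has at most two zeros. We do not know whether (c) would hold for an example with more.

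\subsection{About the proofs}
The closure of a group generated by affine multitwists is the product of its $p$-adic closures, so we can work one prime at a time. At most primes two multitwists suffice. This gives the following criterion, which removes the freeness and irreducibility hypotheses of \cite[Theorem 1.4]{FL} and allows composite levels.

\begin{theorem}\label{thm:crit}
Let $(X,\omega)$ be algebraically primitive. Let $\phi,\psi$ be nontrivial affine multitwists in different directions, and put $\alpha=\tr(D\phi\,D\psi)-2$. Let $m$ be odd and prime to $\Nm(\alpha)\,[O_K:\Z[\alpha]]$. If $3\mid m$, assume that $O_K$ has no prime of norm $3$ or $9$. Then the image of $\rho_m$ is isomorphic to $\SL_2(O_K/m)$.
\end{theorem}

For a surface outside (i)--(iii), we do not determine the image at the finitely many excluded primes. For $W_D$ we handle them by using a third multitwist, and by comparing different $L$-shaped polygons on the same curve. The prime $2$ is the delicate one.

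\subsection{Simply connected Veech fibrations}
Freedman and Lucas ask which Teichm\"uller curves give simply connected fibrations \cite[\S1.4]{FL}, and they show that level $3$ on $W_5$ gives a Horikawa surface. A simply connected fibration has a rational base. So by Theorem \ref{thm:all}(b), theirs is the only simply connected congruence fibration with algebraically primitive fiber of genus at least two. The reason is that a level structure forces many nodes in each singular fiber, while a bound of Yu and Zuo on the Hodge bundle limits the total number of nodes.

\subsection{Previous work}
For the Weierstrass curves, Guti\'errez-Romo and Pardo \cite{GP} found the action on the Weierstrass points, which amounts to the image of $\rho_2$. Wei\ss\ \cite{Wei} used several parabolic elements to compute the index of the intersection of the Veech group with many subgroups of type $\Gamma_0(\mathfrak a)$. Theorem \ref{thm:W} gives the entire closure, including at the primes dividing $2D$ and for nonmaximal orders.

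The Veech groups in (ii) and (iii) are triangle groups. McMullen \cite{Mc4} found their reductions modulo $2$, and Calegari \cite{Cal} computed their congruence closures. The group theory behind the corresponding rows of Table \ref{tab:index} is theirs, up to keeping track of $-I$. We rederive it from the lemmas needed for $W_D$, and the outline of Lemma \ref{lem:two} is that of Calegari's $2$-adic argument. Lemma \ref{lem:YZ} is due to Yu and Zuo \cite{YZ}. The graph contraction in Lemma \ref{lem:nodes} is the one used by Caporaso and Viviani \cite{CV}.

\subsection{Contents}
Section \ref{sec:back} collects background. Section \ref{sec:pi} treats the fundamental group, and Section \ref{sec:base} the genus of the base. Section \ref{sec:groups} studies groups generated by two multitwists and proves Theorem \ref{thm:crit}. Section \ref{sec:known} treats the three families and completes the proofs of the other theorems.

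\section{Background}\label{sec:back}

\subsection{Algebraically primitive Veech surfaces}
From now on $(X,\omega)$ is algebraically primitive of genus $g\ge2$, the zeros of $\omega$ have orders $m_i$, and $H=H_1(X;\Z)$. An \emph{affine multitwist} is an affine automorphism that is a product of powers of Dehn twists in the cylinders of one direction. It fixes the zeros of $\omega$. We use the following facts from \cite[\S\S3.1, 6.1, 6.2]{FL}.
\begin{enumerate}[label=(P\arabic*)]
\item The derivative identifies $\Aff^+(X,\omega)$ with the Veech group. The holonomy map $\hol:H\to\R^2$ is injective and equivariant, and its image is stable under multiplication by traces of affine maps. Thus $H\otimes\Q\cong K^2$, with the affine group acting through $\SL_2(K)$.
\item In each periodic direction, the core curves of the cylinders cut $X$ into planar pieces \cite[Theorem 2.1]{Mo2}. The core curves of all directions span $H\otimes\Q$.
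\item The monodromy around each cusp of $B_m$ is an affine multitwist $\prod T_{c_i}^{k_i}$. Here $c_i$ runs over the core curves of one direction, and all $k_i\ge1$.
\end{enumerate}
We regard $C$ as a hyperbolic orbifold. Then $d_m$ is the order of the image of $\rho_m$, divided by $2$ if the Veech group contains $-I$.

\subsection{Invariants of Veech fibrations}
Write $f:\Xt\to\Bb$ for the level $m$ fibration. Let $b$ be the genus of $\Bb$ and $s$ the number of cusps. Let $T$ be the \emph{total twisting}, the sum of the exponents $k_i$ over all cusps. Put
\[
A=-\chi(B)=2b-2+s,\qquad \kappa=\frac1{12}\sum_i\frac{m_i(m_i+2)}{m_i+1}.
\]
By \cite[Propositions 4.1 and 4.2 and their proofs]{FL},
\begin{equation}\label{eq:inv}
e(\Xt)=4(g-1)(b-1)+T,\qquad \sigma(\Xt)=2\kappa A-\tfrac23T,\qquad T=12\deg f_*\omega_{\Xt/\Bb}-6\kappa A.
\end{equation}
If the monodromy fixes each zero, the zeros define disjoint sections $S_i$. In this case \cite[Proposition 4.8 and its proof]{CM} gives a line bundle $\mathcal L$ on $\Bb$ with
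\begin{equation}\label{eq:can}
\omega_{\Xt/\Bb}\cong f^*\mathcal L\otimes\mathcal O\Big(\sum m_iS_i\Big),\qquad \deg\mathcal L=\frac A2,\qquad S_i^2=-\frac A{2(m_i+1)}.
\end{equation}
This applies when $b=0$, since $\pi_1(B)$ is then generated by loops around the cusps.

\section{The fundamental group}\label{sec:pi}

Let $\Lambda\subset\pi_1(X)$ be the normal closure of the core curves of all cylinders. By \cite[Proposition 4.6]{FL}, the map $\pi_1(\Xt)\to\pi_1(\Bb)$ is surjective with kernel $\pi_1(X)/\Lambda$. So Theorem \ref{thm:all}(c) follows from the next statement.

\begin{proposition}\label{prop:pi}
If $\omega$ has at most two zeros, then $\Lambda=\pi_1(X)$.
\end{proposition}

\begin{proof}
The direction of a saddle connection is periodic. A loop made of parallel saddle connections therefore lies in one of the planar pieces of (P2), and so belongs to $\Lambda$. In particular, closed saddle connections belong to $\Lambda$. Every loop based at a zero is homotopic to a chain of saddle connections, so this settles the case of one zero.

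Suppose there are two zeros $P_1,P_2$. Call two saddle connections from $P_1$ to $P_2$ \emph{equivalent} if the loop they form lies in $\Lambda$. It suffices to show that there is only one equivalence class. Parallel ones are equivalent. If a triangle of saddle connections has vertices at both zeros, then one side is closed and the other two are equivalent.

Fix a class. For an oriented saddle connection $v$, put $\eta(v)=1$ if $v$ is in the class, $\eta(v)=-1$ if its reverse is, and $\eta(v)=0$ otherwise. Then $\eta$ sums to zero around every triangle. Each triangulation by saddle connections thus gives an element of $H^1(X,\{P_1,P_2\};\Z)$. A flip does not change this element, because the unflipped edges generate the relative homology. Any two such triangulations are joined by flips \cite{Tah}, and every saddle connection is an edge of one. So a single cohomology class takes the value $\eta(v)$ on every $v$.

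A core curve is homologous to a closed chain of parallel saddle connections. This chain goes from $P_1$ to $P_2$ as often as it returns, so $\eta$ vanishes on it. By (P2), $\eta$ vanishes on $H$. Hence $\eta$ takes the same value on all saddle connections from $P_1$ to $P_2$, and they are all equivalent.
\end{proof}

\section{The genus of the base}\label{sec:base}

If $b\ge1$, then $\Xt$ is minimal of general type by \cite[Proposition 5.1]{FL}. In this section we reduce the case $b=0$ to a situation covered by Section \ref{sec:known}.

\begin{proposition}\label{prop:base}
If $\Bb_m$ has genus zero, then $g=2$ and $m=3$.
\end{proposition}

The proof compares two bounds on $T$.

\begin{lemma}\label{lem:nodes}
At each cusp of $B_m$ we have $\sum k_i\ge mg$. If the dual graph of the core curves cannot be disconnected by removing two edges, then $m$ divides every $k_i$.
\end{lemma}

\begin{proof}
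The dual graph $\mathcal G$ has first Betti number $g$ by (P2). It has no separating edge, since core curves have nonzero holonomy. Intersection with the $c_i$ gives a surjection $H\to H_1(\mathcal G;\Z)$. As $\prod T_{c_i}^{k_i}$ acts trivially modulo $m$, we get
\[
\textstyle\sum_i k_ix_iy_i\equiv0\pmod m\qquad\text{for all cycles }x,y\in H_1(\mathcal G;\Z).
\]
If two edges $i,j$ disconnect $\mathcal G$, then $x_iy_i=x_jy_j$ for all cycles. Contract one of them and add its weight to the other. This preserves $H_1$, the bilinear form and the total weight. After finitely many steps no two edges disconnect the graph.

By Menger's theorem, the ends of any edge $i$ are now joined by two edge-disjoint paths avoiding it. These paths are constant if the edge is a loop. They give two cycles that share only the edge $i$, so $m$ divides its weight. Since at least $g$ edges remain, both claims follow.
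\end{proof}

Assume that the zeros define sections. List the fractions $j/(m_i+1)$, for $1\le j\le m_i$, in increasing order as $a_1\le\dots\le a_{2g-2}$. Let $Z_t$ be the sum of the sections $S_i$ corresponding to the first $t$ fractions. On a generic fiber, $h^0(Z_t)$ grows from $1$ to $g$. Let $t_1<\dots<t_{g-1}$ be the indices at which it jumps. Clifford's theorem gives $t_j\ge2j$.

\begin{lemma}[Yu--Zuo]\label{lem:YZ}
We have $T/A\le6\big(g-\sum_ja_{t_j}\big)-6\kappa<2g+4$.
\end{lemma}

\begin{proof}
Suppose $a_t=j/(m_i+1)$. The sheaf $f_*\mathcal O(Z_t)/f_*\mathcal O(Z_{t-1})$ embeds in $\mathcal O(Z_t)|_{S_i}$, which has degree $jS_i^2=-a_tA/2$. It is nonzero exactly at the jumps. By \eqref{eq:can},
\[
\deg f_*\omega_{\Xt/\Bb}\le\frac A2\Big(g-\sum_ja_{t_j}\Big),
\]
and \eqref{eq:inv} gives the first inequality. For the second, use $\sum_ja_{t_j}\ge\sum_ja_{2j}\ge\frac12\sum_ta_t=\frac{g-1}2$ and $6\kappa>g-1$.
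\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:base}]
If $b=0$, then $A=s-2$, and Lemma \ref{lem:nodes} gives
\[
T/A\ge mgs/(s-2)>mg.
\]
By Lemma \ref{lem:YZ} we have $(m-2)g<4$. Hence $m=3$ and $g\le3$.

Suppose $g=3$, so that $T/A>9$. For the zero orders $(4)$, $(3,1)$, $(2,1,1)$, $(1,1,1,1)$ and $(2,2)$, the upper bound $6(3-a_2-a_4)-6\kappa$ equals
\[
\tfrac{42}5,\quad\tfrac{63}8,\quad\tfrac{49}6,\quad9,\quad\tfrac{28}3
\]
respectively. So the orders are $(2,2)$. Moreover $t_1=2$, since otherwise the bound improves to $\frac{22}3$. Thus the generic fiber is hyperelliptic, and its involution exchanges the two zeros. From $9s\le\frac{28}3(s-2)$ we get $s\ge56$.

The involution has derivative $-I$, so it acts on the dual graph $\mathcal G$ of each cusp, and it acts as $-1$ on $H_1(\mathcal G)$. Each vertex contains a zero. If there are two vertices, they are exchanged; then there can be no loops, so the vertices are joined by four edges. Whether $\mathcal G$ has one vertex or two, Lemma \ref{lem:nodes} shows that $3$ divides every $k_i$.

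The monodromy at each cusp of $B_3$ is therefore the cube of an affine multitwist. Hence the stabilizer of each cusp in the deck group of $B_3\to C$ has order divisible by $3$. A finite group of rotations of the sphere has at most $20$ such points, which contradicts $s\ge56$.
\end{proof}

\section{Groups generated by multitwists}\label{sec:groups}

An affine multitwist acts on $H$ as $I+n$ with $n^2=0$. The closure of the group it generates in $\Aut(H\otimes\Zh)$ is $I+\Zh n=\prod_p(I+\Z_pn)$. It follows that
\begin{equation}\label{eq:prod}
\text{the closure $G$ of any group generated by affine multitwists is }\textstyle\prod_pG_p,
\end{equation}
where $G_p$ is the closure in $\Aut(H\otimes\Z_p)$.

In this section $R$ is a commutative ring that is finite over $\Z_p$. Write
\[
\se=\mat0100,\qquad\sff=\mat0010,\qquad U(x)=I+x\se,\qquad L(x)=I+x\sff,
\]
and let $G(\alpha)\subset\SL_2(R)$ be the closure of $\langle U(\alpha),L(1)\rangle$.

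The \emph{invariant} of a pair $I+n_1$, $I+n_2$, where the $n_i$ have trace and determinant zero, is $\alpha=\tr(n_1n_2)$. If $R$ is local and $\alpha$ is a unit, the pair is conjugate under $\GL_2(R)$ to $U(\alpha),L(1)$. Indeed $n_1n_2+n_2n_1=\alpha I$, so $n_1n_2/\alpha$ is an idempotent of rank one. If $v$ generates its image, then $v,n_2v$ is the required basis.

\subsection{Odd primes}
Dickson's theorem \cite[Chapter 2, Theorem 8.4]{Gor} concerns a nonzero generator $\bar\alpha$ of a finite field $\F$ of odd characteristic. It says that $U(\bar\alpha)$ and $L(1)$ generate $\SL_2(\F)$, except that for $|\F|=9$ they may generate a double cover of $A_5$. The exception requires $\bar\alpha^2=-1$. For the other generators of $\F_9$, one of the traces $2\pm\bar\alpha$ has square $-1$, which gives an element of order $8$.

\begin{lemma}\label{lem:odd}
Let $p$ be odd, and let $R=\Z_p[\alpha]$ be local with maximal ideal $\fm$ and residue field $\F$.
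\begin{enumerate}[label=(\roman*)]
\item If $\alpha$ is a unit, then $G(\alpha)$ contains the kernel of $\SL_2(R)\to\SL_2(\F)$. Hence $G(\alpha)=\SL_2(R)$ unless $|\F|=9$ and $\bar\alpha^2=-1$.
\item If $R$ is a discrete valuation ring with uniformizer $\alpha$, then $G(\alpha)$ is the preimage of $L(\F_p)\subset\SL_2(\F_p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\Gamma_j$ be the kernel of reduction modulo $\fm^j$, so that $\Gamma_j/\Gamma_{j+1}=\mathfrak{sl}_2(\F)\otimes_\F\fm^j/\fm^{j+1}$. Since $\mathfrak{sl}_2(\F)$ is perfect, commutators of $\Gamma_1$ with $\Gamma_j$ generate $\Gamma_{j+1}/\Gamma_{j+2}$. We may therefore assume $\fm^2=0$.

The $\F_p$-algebra generated by the adjoint action of $G(\alpha)$ on $\mathfrak{sl}_2(\F)$ contains $E=\ad(\bar\alpha\se)$ and $F=\ad\sff$. Since $EFE^2=2\bar\alpha E^2$, it contains $\F E^2$. The operators $F^iE^2F^j$ with $0\le i,j\le2$ form an $\F$-basis of $\End_\F\mathfrak{sl}_2(\F)$, so the algebra is this full endomorphism ring. Hence $G(\alpha)\cap\Gamma_1=\mathfrak{sl}_2(\F)\otimes J$ for an ideal $J\subset\fm$. Also $p\in J$, because $L(p)\in G(\alpha)$.

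Replace $R$ by $R/J$. Now $pR=0$ and $G(\alpha)$ embeds in $\SL_2(\F)$, and we must show $\fm=0$. Choose the sign so that the trace $2\pm\alpha$ of $r=U(\pm\alpha)L(1)$ is not $2$ or $-2$ modulo $\fm$. Then $r^v=r$ for $v=|\F|^2$. In characteristic $p$ we have $\tr(r^v)=(\tr r)^v$, so $\alpha^v=\alpha$. Thus $R=\F_p[\alpha]$ is reduced, and $\fm=0$.

(ii) The preimage has the standard Iwahori filtration. Its graded piece of degree $2j+1$ has $\F_p$-basis $\alpha^{j+1}\se,\alpha^j\sff$, and that of degree $2j$ has basis $\alpha^j[\se,\sff]$. The two generators span degree one. As $p$ is odd, brackets with degree one span each later piece.
\end{proof}

\begin{lemma}\label{lem:goursat}
Let $p$ be odd, and let $R=\Z_p[\alpha]=\prod R_i$, where each $R_i$ is local with residue field $\F_i\ne\F_3$. Suppose a closed subgroup of $\SL_2(R)$ surjects onto each $\SL_2(R_i)$ and contains a pair with invariant $\alpha$. Then it equals $\SL_2(R)$.
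\end{lemma}

\begin{proof}
Each $\SL_2(R_i)$ is perfect, and its only simple quotient is $\PSL_2(\F_i)$. Suppose the subgroup is proper. By Goursat's lemma and induction, there are $i\ne j$ for which its projections to $\PSL_2(\F_i)$ and $\PSL_2(\F_j)$ differ by an isomorphism. Up to conjugation by $\mathrm{PGL}_2$, this isomorphism comes from a field isomorphism $\varsigma$. Comparing the squared traces of $(I\pm n_1)(I+n_2)$ gives $\varsigma((2\pm\bar\alpha_i)^2)=(2\pm\bar\alpha_j)^2$ for both signs. Hence $\varsigma(\bar\alpha_i)=\bar\alpha_j$. The two maximal ideals of $\Z_p[\alpha]$ then coincide, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
The trace of any hyperbolic affine map generates $K$ \cite[Appendix]{KS}, so $K=\Q(\alpha)$. For $p\mid m$, the ring $R=\Z_p[\alpha]=O_K\otimes\Z_p$ is a product of discrete valuation rings. By (P1), $H\otimes\Z_p$ is free of rank two over $R$, and the affine group acts through $\SL_2(R)$. The pair $\phi,\psi$ has invariant $\alpha$, which is a unit in $R$. Now apply Lemmas \ref{lem:odd}(i) and \ref{lem:goursat}, followed by \eqref{eq:prod}.
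\end{proof}

\subsection{The prime two}
Write $\Gamma(2^j)$ for the kernel of $\SL_2(R)\to\SL_2(R/2^j)$. Put $u=U(\alpha)$, $l=L(1)$ and $r=u^{-1}l$, so that $\tr r=2-\alpha$.

\begin{lemma}\label{lem:two}
Let $R=\Z_2[\alpha]$ be free of rank $g\ge2$ over $\Z_2$, and let $N$ be the order of $r$ modulo $2$. Assume either that $\alpha$ is a unit, or that $R$ is a discrete valuation ring with uniformizer $\alpha$ and $r^N=-I$.
\begin{enumerate}[label=(\roman*)]
\item $G(\alpha)$ contains $-I$, and its image modulo $2$ is dihedral of order $2N$.
\item If $r^N=\pm I$, then its image modulo $2^j$, for $j\ge2$, has order $2N\cdot2^{2g+1+3g(j-2)}$. The one exception is that this number is halved when $\alpha$ is not a unit and $j\ge3$.
\item If $g=2$ and $r^N$ is congruent modulo $4$ to a scalar other than $\pm1$, then $G(\alpha)\supset\Gamma(2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $G=G(\alpha)$, $\bar R=R/2$ and $\epsilon=\alpha\se$. The group $G$ lies in the order $\mathcal E=\mat R{\alpha R}RR$. Put $\Delta_j=\SL_2(R)\cap(I+2^j\mathcal E)$. For $j\ge1$, the map $I+2^jY\mapsto Y$ identifies $\Delta_j/\Delta_{j+1}$ with
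\[
\mathfrak s=\bar RI\oplus\bar R\epsilon\oplus\bar R\sff\subset\mathcal E/2\mathcal E.
\]
Let $M_j\subset\mathfrak s$ be the image of $G\cap\Delta_j$.

\emph{The first layer.} Both modulo $\Delta_1$ and modulo $\Gamma(2)$, the elements $u,l$ are distinct involutions. The ring $R+Rr$ is a direct summand of both $\mathcal E$ and $M_2(R)$, so $r$ has order $N$ in both quotients. Hence $G\cap\Delta_1=G\cap\Gamma(2)$, the quotient is dihedral of order $2N$, and this subgroup is normally generated by $u^2,l^2,r^N$.

Under conjugation, $u$ fixes $I$ and $\epsilon$, while $l$ fixes $I$ and $\sff$. Moreover
\[
(u-1)\cdot x\sff=\alpha x(I+\epsilon),\qquad(l-1)\cdot x\epsilon=\alpha x(I+\sff).
\]
So the classes $\epsilon,\sff$ of $u^2,l^2$ generate the $G$-module $\F_2\epsilon+\F_2\sff+\alpha\bar R(I+\epsilon)+\alpha\bar R(I+\sff)$. If $\alpha$ is a unit, this module contains $I$. Otherwise $I$ is the class of $r^N=-I$. In both cases $M_1$ is generated by the class of $r^N$ together with
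\[
M=\F_2I\oplus\bar R(I+\epsilon)\oplus\bar R(I+\sff),\qquad|M|=2^{2g+1}.
\]

\emph{The second layer.} Commutators and squares show that $M_2$ contains $[Y,Y']$ and $Y+Y^2$ for all $Y,Y'\in M$. So it contains $\alpha\bar RI$, and the elements $x\epsilon+(x+x^2)I$ and $x\sff+(x+x^2)I$ for $x\in\bar R$. If $\alpha$ is a unit, this gives $M_2=\mathfrak s$.

If $\alpha$ is a uniformizer, then $x+x^2\in\alpha\bar R$, so $M_2\supset\alpha\bar RI+\bar R\epsilon+\bar R\sff$. Since $\alpha^{g-1}(I+\sff)\in M$ and $2R=\alpha^gR$, the group $G$ contains an element $y=I+2\alpha^{g-1}(I+\sff+\alpha Y)$ with $Y\in\mathcal E$. Then
\[
uyu^{-1}y^{-1}=I+2\alpha^g\big([\se,\sff]-\epsilon+uYu^{-1}-Y\big)y^{-1}.
\]
The diagonal entries of $uYu^{-1}-Y$ lie in $\alpha R$. So this commutator lies in $\Delta_2$, and the coefficient of $I$ in its class is a unit. Again $M_2=\mathfrak s$.

\emph{Conclusion.} For $j\ge2$, squaring identifies $\Delta_j/\Delta_{j+1}$ with the next layer. Hence $G\supset\Delta_2$. Since $I\in M$, we get $-I\in G$, which proves (i).

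In (ii) we have $M_1=M$. If $\alpha$ is a unit, then $\Delta_j=\Gamma(2^j)$ and the formula follows. Otherwise $\Delta_2$ has index two in $\Gamma(4)$ and contains $\Gamma(8)$. The nontrivial coset has class $\alpha^{g-1}\epsilon\notin M$, so $G\cap\Gamma(4)=\Delta_2$, and again the formula follows.

In (iii), $\alpha$ is a unit, $M$ has index two in $\mathfrak s$, and the class of $r^N$ is not in $M$. So $M_1=\mathfrak s$.
\end{proof}

\section{The known algebraically primitive curves}\label{sec:known}

Put $O=O_D$ for $W_D$. For the polygons put $O=\Z[2\cos(2\pi/n)]$. We use the same ring for $E_7$ and $E_8$, with $n=18$ and $n=30$. We will show that the image of $\rho_m$ has index $\iota(m)=\prod_{p^j\|m}\iota(p^j)$ in $\SL_2(O/m)$, with the factors given in Table \ref{tab:index}. Thus
\begin{equation}\label{eq:deg}
d_m=\frac{m^{3g}}{\varepsilon\,\iota(m)}\prod_{\fp\ni m}\big(1-|O/\fp|^{-2}\big),
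\end{equation}
where $\fp$ runs over maximal ideals of $O$. Here $\varepsilon=1$ for $E_7$ and $E_8$, and $\varepsilon=2$ otherwise.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lcccl}
\toprule
&$\iota(2)$&$\iota(4)$&$\iota(2^j)$, $j\ge3$&odd $p$ with $\iota(p^j)\ne1$\\
\midrule
$W_D$, $D\equiv1\pmod8$&$3$&$3$&$3$&none\\
$W_D$, other $D>8$&$6$&$6$&$6$&none\\
$n=q$&$\beta$&$2^{g-1}\beta$&$2^{g-1}\beta$&$\iota(3^j)=6$ if $q=5$\\
$n=2q$&$\beta$&$2^{g-1}\beta$&$2^{g-1}\beta$&$\iota(q^j)=(q^2-1)/2$\\
$n$ a power of $2$&$\beta$&$2^{g-1}\beta$&$2^g\beta$&none\\
$E_7$&$\beta$&$2^{g-1}\beta$&$2^{g-1}\beta$&$\iota(3^j)=8$\\
$E_8$&$\beta$&$2^{g-1}\beta$&$2^{g-1}\beta$&none\\
\bottomrule
\end{tabular}
\medskip
\caption{The index of the monodromy group. Here $\beta=|\SL_2(O/2)|/2N$, where $N=n$ for odd $n$ and $N=n/2$ for even $n$.}
\label{tab:index}
\end{table}

\subsection{Weierstrass curves}\label{sec:W}
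Fix a nonsquare discriminant $D>8$. We prove the first assertion of Theorem \ref{thm:W}.

\subsubsection{The polygons}
For an integer $k\equiv D+1\pmod2$ with $(|k|+1)^2<D$, put
\[
\lambda=\frac{\sqrt D+k-1}2,\qquad\mu=\frac{\sqrt D-k+1}2,\qquad\nu=\lambda+1=\mu+k,\qquad w=\lambda\mu\in\Z.
\]
Each of $\lambda,\mu,\nu$ generates the ring $O$. We have $\Nm\mu=-w$, $\Nm\nu=k-w$ and $\mu\nu=w+\mu$. Replacing $k$ by $-k$ exchanges $\mu$ and $\nu$.

Let $X_k$ be the $L$-shaped surface obtained by placing a $\lambda\times\lambda$ square on the left end of a $w\times1$ rectangle and gluing opposite sides. By McMullen's classification \cite{Mc1}, $X_k$ generates a component of $W_D$. The curve $W_D$ is connected unless $D\equiv1\pmod8$. In that case it has two components, and $X_k$, $X_{k'}$ generate the same one exactly when $k\equiv k'\pmod4$.

The horizontal core curves of $X_k$ are $\gamma$ and $\mu\gamma$, where $\hol\gamma=(\lambda,0)$. The vertical ones are $\delta$ and $\nu\delta$, where $\hol\delta=(0,1)$. These four curves form a $\Z$-basis of $H$, so $H=O\gamma\oplus O\delta$. Let $\ell(x)=\Tr(x/\sqrt D)$. Checking on this basis shows that the intersection form is $\ell\circ\det$.

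The spin structure is the quadratic refinement $Q$ of the intersection form modulo $2$ whose value on a simple closed curve is its winding number plus one. It is invariant under affine maps and equals $1$ on core curves. Therefore
\begin{equation}\label{eq:Q}
Q(x\gamma+y\delta)=\ell(\nu x+xy+\mu y)\bmod2.
\end{equation}
Its Arf invariant is $1$. Let $\Sigma=\prod_p\Sigma_p$ be its stabilizer in $\SL_2(O\otimes\Zh)$. It contains the affine group, and $\Sigma_p=\SL_2(O\otimes\Z_p)$ for odd $p$.

\begin{lemma}\label{lem:twists}
In the basis $\gamma,\delta$, the surface $X_k$ has affine multitwists $\tau_1=U(\mu)$ and $\tau_2=L(\nu)$. If $D>(k+3)^2$, it also has the affine multitwist
\[
\tau_3=I+\frac{\nu+1}h\begin{pmatrix}2\mu&-\mu^2\\4&-2\mu\end{pmatrix},\qquad h=\gcd(4,w-2k-2).
\]
The pair $\tau_1,\tau_2$ has invariant $w+\mu$. The pair $\tau_1,\tau_3$ has invariant $4\mu(\nu+1)/h=4(w+2\mu)/h$.
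\end{lemma}

\begin{proof}
The matrix $\mat1w01$ twists the horizontal cylinders $w$ times and once. The matrix $\mat10{\nu/\lambda}1$ twists the vertical cylinders once and $w-k$ times. These give $\tau_1$ and $\tau_2$.

The condition $D>(k+3)^2$ says that $w/2>\lambda$. Flow in the direction $(w,2)$ from the bottom edge $[0,w]$ of the rectangle. Trajectories starting in $(\lambda,w/2)$ miss the square and close up after rising by $2$. Those starting in $(0,\lambda)$ return to that interval after rising by $2+\lambda$, rotated by $\lambda w/2$ modulo $\lambda$. So there are two cylinders. The first has horizontal width $w/2-\lambda$ and rise $2$. The second has width $\lambda$ and rise $2+\lambda$ if $w$ is even, and width $\lambda/2$ and rise $2(2+\lambda)$ if $w$ is odd.

The shear $(x,y)\mapsto(x,y)+t(x-wy/2)(w/2,1)$ twists such a cylinder $t\cdot\mathrm{width}/\mathrm{rise}$ times. Take $t=4(2+\lambda)/(\lambda h)$. The first cylinder is twisted $(\lambda+2)(\mu-2)/h=(w-2k-2)/h$ times. The second is twisted $4/h$ times if $w$ is even, and once if $w$ is odd. These are integers, and the shear has matrix $\tau_3$ in the basis $\gamma,\delta$.
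\end{proof}

Let $G=\prod_pG_p$ be the closure of the group generated by all affine multitwists. Until \S\ref{sec:galois} we take $k=\pm1$ for even $D$ and $k=\pm2$ for odd $D$. Both signs give the same component, and we show that $G=\Sigma$ for it.

\subsubsection{Odd primes}
Let $\fp$ be a prime of $O$ over an odd $p$. We first show that $G_p$ surjects onto $\SL_2(O_\fp)$, where $O_\fp$ is the completion. Since $\nu-\mu=k\notin\fp$, we can choose the sign of $k$ so that $\mu\notin\fp$.

If $\nu\notin\fp$, apply Lemma \ref{lem:odd}(i) to $\tau_1,\tau_2$. Their invariant $\alpha=\mu\nu$ is a unit and generates $O_\fp$. The residue field is $\F_9$ only when $p=3$ and $D\equiv2\pmod3$. In that case $\bar\alpha=-1-\sqrt D$, so $\bar\alpha^2=2\sqrt D\ne-1$.

If $\nu\in\fp$, then $O/\fp=\F_p$ and $p$ divides $w-k=(D-(k+1)^2)/4$. So $D\ge(k+1)^2+12$. As $D$ is not a square, this forces $D>(k+3)^2$ unless $(D,p)=(21,3)$. The invariant of $\tau_1,\tau_3$ is then a unit that generates $O_\fp$, and Lemma \ref{lem:odd}(i) applies. For $(D,p)=(21,3)$, use instead the pair $\tau_1,\tau_2$ on $X_0$, whose invariant has norm $25$.

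It remains to combine the two primes over a split $p$. For $p\ge5$, apply Lemma \ref{lem:goursat} with $\alpha=w+\mu$. For $p=3$, the only simple quotient of $\SL_2(\Z_3)$ is its abelianization $\Z/3$, under which $U(x)\mapsto x$ and $L(x)\mapsto-x$. Use subscripts for the two components of $O\otimes\Z_3$. The twists $\tau_1,\tau_2$ map to $(\mu_1,\mu_2)$ and $-(\nu_1,\nu_2)$ in $(\Z/3)^2$. These are independent, since $\mu_1\nu_2-\mu_2\nu_1=\pm k\sqrt D$. Goursat's lemma finishes the argument. Hence $G_p=\Sigma_p$ for every odd $p$.

\subsubsection{The prime two, for $D\equiv5\pmod8$}
Take $k=2$. Then $w$ is odd and $O/2=\F_4$. Apply Lemma \ref{lem:two} to $\tau_1,\tau_2$, with the unit $\alpha=w+\mu$. The trace $t=2-\alpha$ of $r$ reduces to a generator of $\F_4$, so $N=5$.

The dihedral group of order $10$ is maximal in $\SL_2(\F_4)\cong A_5$. The full group is transitive on nonzero vectors, so it does not preserve $Q$. Hence $\Sigma_2$ is the preimage of this dihedral group, and it has index $6$.

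By Cayley--Hamilton,
\[
r^5=(t^2+t-1)(t^2-t-1)\,r-t(t^2-2)I\equiv-t(t^2-2)I\pmod4.
\]
The integers $\Tr\alpha$ and $\Tr(t^2)$ are odd, and $\Nm\alpha=w(w-2)\equiv-1\pmod4$. Therefore, modulo $4$,
\[
\Nm t=4-2\Tr\alpha+\Nm\alpha\equiv1,\qquad\Nm(t^2-2)=(\Nm t)^2-2\Tr(t^2)+4\equiv-1.
\]
The scalar $-t(t^2-2)$ thus has norm $-1$ modulo $4$, so it is not congruent to $\pm1$. Lemma \ref{lem:two}(iii) gives $G_2=\Sigma_2$.

\subsubsection{The prime two, for $D\equiv1\pmod8$}
Here $O\otimes\Z_2=\Z_2\times\Z_2$, and $H/2H$ is an orthogonal sum of two planes. The form $Q$ has Arf invariant $1$ on exactly one of them. So its stabilizer in $S_3\times S_3$ is $S_3\times S_2$, and $\Sigma_2$ has index $3$. This holds on both components of $W_D$.

For $k=2$ and $k=-2$ we have $w=(D-1)/4$ and $w=(D-9)/4$. Choose the sign for which $w\equiv2\pmod4$. If this is $k=2$, then $D\equiv9\pmod{16}$, so $D\ge41$. In either case $\tau_3$ exists, and $h=4$. Number the components so that $\mu_1$ is odd and $\mu_2\equiv2\pmod4$. Then $\nu_1$ is odd and $4\mid\nu_2$.

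On the first factor, $\tau_1$ and $\tau_2$ generate $\SL_2(\Z_2)$ topologically. On the second factor, use the basis $\gamma$, $(\mu_2/2)\gamma+\delta$. In it, $\tau_1=U(\mu_2)$ and $\tau_3=L(\nu_2+1)$. The matrices $U(2),L(1)$ generate $\Gamma^0(2)\subset\SL_2(\Z)$. So $\tau_1,\tau_3$ topologically generate a pro-$2$ group $\mathcal I$ of index $3$ that contains $\Gamma(2)$. The second component of $\tau_2$ is the square of an element of $\Gamma(2)$.

Thus the closure of $\langle\tau_1,\tau_2,\tau_3\rangle$ lies in $\SL_2(\Z_2)\times\mathcal I$ and surjects onto both factors. If it were proper, Goursat's lemma would give nontrivial homomorphisms from the two factors to $\Z/2$ that agree on it. The only such homomorphism on $\SL_2(\Z_2)$ is nontrivial on $\tau_2$, while every one on $\mathcal I$ kills $\tau_2$. So the closure is the full product, which has index $3$. Hence $G_2=\Sigma_2$.

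\subsubsection{The prime two, for even $D$}
Choose $k=\pm1$ so that $w$ is even. Then $O/2=\F_2[\mu]/(\mu^2)$ and $\nu$ is a unit. Modulo $2$, the twists $\tau_1,\tau_2$ are involutions whose product has trace $\mu$. So they generate a dihedral group of order $8$.

The group $\SL_2(O/2)$ has order $48$, and its elements of order $3$ fix no nonzero vector. Such an element cannot permute the five nonzero vectors with $Q=0$. The image of $\Sigma_2$ is therefore a $2$-subgroup of the orthogonal group $\mathrm O(Q)\cong S_5$, so it equals the dihedral group. Thus $\Sigma_2$ is a pro-$2$ group of index $6$.

Let $\Phi$ be the Frattini subgroup of $\Sigma_2$. It suffices to show that $G_2\Phi=\Sigma_2$. Squares and commutators of elementary matrices in $\Gamma(2)$ generate $\Gamma(4)$ topologically, so $\Gamma(4)\subset\Phi$. Let $M$ be the image of $G_2\Phi\cap\Gamma(2)$ in $\Gamma(2)/\Gamma(4)=\mathfrak{sl}_2(O/2)$. We must show that $M$ is everything.

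\emph{We claim that $M$ contains an element $Y$ whose $\se$-coefficient is a unit.} For $D=12$ we have $k=-1$, $\mu=1+\sqrt3$ and $h=2$. The claim then follows from
\[
\tau_3\tau_1=\begin{pmatrix}3+2\mu&2+4\mu\\2\mu&3+2\mu\end{pmatrix}.
\]

For $D>16$, use the second polygon $X_{-3k}$, whose parameters are $\mu+2k$ and $\nu-2k$. There is an orientation-preserving real affine isomorphism $X_{-3k}\to X_k$. On homology it is $O$-linear. Let $P$ be its matrix in the two bases $\gamma,\delta$. It preserves the intersection form $\ell\circ\det$, so $\det P=1$. It also respects the spin structures, and formula \eqref{eq:Q} is the same for the two polygons. Hence $P\in\Sigma_2$.

The horizontal twist of $X_{-3k}$ now gives the element $PU(\mu+2k)P^{-1}$ of $G_2$. Since $\Sigma_2/\Phi$ is abelian, this element is congruent to $\tau_1U(2k)$ modulo $\Phi$. So $\se\in M$, which proves the claim.

The module $M$ also contains $\mu\se$ and $\nu\sff$, the classes of $\tau_1^2$ and $\tau_2^2$. Under conjugation,
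\[
(\tau_2-1)\cdot(xI+y\se+z\sff)=y\nu(I+\nu\sff),\qquad(\tau_1-1)\cdot\nu\sff=\mu I.
\]
Applying the first formula to $\mu\se$ and $Y$ shows that $M\supset(O/2)(I+\nu\sff)$. As $\nu\sff$ and $\mu I$ lie in $M$, it follows that $M$ contains $(O/2)I$ and $(O/2)\sff$. Finally, $\mu\se$ and $Y$ give $(O/2)\se$. Hence $G_2=\Sigma_2$.

\subsubsection{The other component}\label{sec:galois}
By \eqref{eq:prod} we have shown $G=\Sigma$, so the closure of the affine group is $\Sigma$. It remains to treat the second component of $W_D$ when $D\equiv1\pmod8$.

Bouw and M\"oller \cite[Theorem 3.3]{BM} proved that the two components are Galois conjugate as curves in $\M_2$. The \'etale cover of the stack $\M_2$ parametrizing bases of $H_1(X;\Z/m\Z)$ is defined over $\Q$. Its monodromy groups over the two components therefore have the same order. The reductions of the two groups $\Sigma$ modulo $m$ also have the same order, since both have index $3$. So $\rho_m$ surjects onto the reduction of $\Sigma$ on the second component as well, for every $m$. This proves the first assertion of Theorem \ref{thm:W} and the first two rows of Table \ref{tab:index}. \qed

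\subsection{Regular polygons and sporadic examples}\label{sec:tri}
We use the Thurston--Veech models of these surfaces; see \cite{Vee,Lei}, \cite[\S6]{Mc3} and \cite[\S\S6.4, 6.6, 6.7]{FL}. They come from the Coxeter diagrams $A_{n-1}$, $E_7$ and $E_8$. For an even polygon one also divides by the translation that reverses $A_{n-1}$. In every case the horizontal and vertical core curves fill $X$ and meet in the pattern of a tree, so they generate $H$.

Put $\theta=2\cos(\pi/n)$. The horizontal and vertical multitwists have derivatives $U(\theta)$ and $L(\theta)$. They generate the projective Veech group, which is $\Delta(2,n,\infty)$ for odd $n$ and $\Delta(n/2,\infty,\infty)$ for even $n$. Each generates the stabilizer of a cusp, and together they represent all cusps. The Veech group contains $-I$ for the polygons, but not for $E_7$ and $E_8$.

\subsubsection{The lattice}
Put $\zeta=e^{2\pi i/n}$ and $\alpha=\theta^2=2+\zeta+\zeta^{-1}$. Then $O=\Z[\alpha]$ is the maximal order of $K$. The element $\alpha$ is a unit for $n=q$ and $n=30$. For $n=2q$, $n=18$ and $n$ a power of $2$, it generates the unique prime over $q$, $3$ and $2$ respectively.

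Write $\hol(H)=\mathfrak a\oplus\mathfrak b$, with $\mathfrak a,\mathfrak b\subset\R$ the horizontal and vertical parts. They are $O$-modules of rank one. The two twists give $\alpha\mathfrak a\subset\theta\mathfrak b\subset\mathfrak a$. Since $\alpha O$ is prime or the unit ideal, either $\theta\mathfrak b=\mathfrak a$ or $\theta\mathfrak a=\mathfrak b$. Exchanging the axes if necessary, we obtain $H\otimes\Zh\cong(O\otimes\Zh)^2$, with the twists acting as $U(\alpha)$ and $L(1)$. Let $G=\prod_pG_p$ be the closure of the group they generate.

\subsubsection{Odd primes}
If $\alpha$ is not a unit at $p$, then Lemma \ref{lem:odd}(ii) shows that $G_p$ has index $p^2-1$. Otherwise Lemmas \ref{lem:odd}(i) and \ref{lem:goursat} give $G_p=\SL_2(O\otimes\Z_p)$, unless $p=3$ and one of the following occurs.
\begin{itemize}
\item A residue field is $\F_3$. Then the prime-to-$3$ part of $n$ is $1$, $2$ or $4$. So $n=18$, where $\alpha$ is not a unit at $3$.
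\item We have $\bar\alpha^2=-1$. Then $\zeta+\zeta^{-1}$ reduces to a root of $x^2+x-1$. So the prime-to-$3$ part of $n$ is $5$, and $n=5$.
\end{itemize}
For $n=5$, the projective image modulo $3$ is a quotient of $\Delta(2,5,3)=A_5$. By Dickson's theorem and Lemma \ref{lem:odd}(i), $G_3$ then has index $6$.

\subsubsection{The prime two}
The ring $O[r]$ is a direct summand of $M_2(O)$, and it is isomorphic to $\Z[\zeta]$ via $r\mapsto-\zeta$. The only roots of unity congruent to $1$ modulo $2$ are $\pm1$. So the order of $r$ modulo $2$ is the number $N$ of Table \ref{tab:index}, and $r^N=\pm I$. The sign is negative when $n=q$ or $n$ is a power of $2$. Lemma \ref{lem:two} now gives the entries $\iota(2^j)$.

The two twists generate the full affine group unless $n=2q$, when we must adjoin $-I$. In that case $-I\in G_p$ for all $p\ne q$, while $-I\notin G_q$. So the index at $q$ is halved and the others are unchanged. (The factor $q^2-1$ in the arXiv version of \cite{Cal} is the index before $-I$ is adjoined.) This completes Table \ref{tab:index}.

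\subsection{Topological and geometric invariants}

\subsubsection{Cusps and twisting}
For $W_D$, each cusp is generated by a multitwist in two cylinders with coprime exponents, whose core curves are part of a basis of $H$ \cite{Mc1}, \cite[\S6.5]{FL}. In the other families the generators act as $U(\alpha)$ or $L(1)$, and $\alpha$ is divisible by no rational prime. In all cases a cusp generator has order exactly $m$ modulo $m$. It fixes a primitive vector, so no power of it is $-I$ modulo $m$. If $C$ has $c$ cusps, it follows that
\begin{equation}\label{eq:genus}
A=-d_m\chi(C),\qquad s=\frac{c\,d_m}m,\qquad 2b-2=-d_m\Big(\chi(C)+\frac cm\Big).
\end{equation}
Moreover, $T/d_m$ is the total number of Dehn twists in the cusp generators of $C$.

For $W_D$ we have $\kappa=2/9$. No vanishing cycle separates, so the relation $10\lambda=\delta_0+2\delta_1$ on $\overline{\M}_2$ gives $T=10\deg f_*\omega_{\Xt/\Bb}$. By \eqref{eq:inv}, $T=\frac{20}3A$.

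In the Thurston--Veech construction each cylinder is twisted once. This gives $T/d_m=7$ for $E_7$ and $T/d_m=8$ for $E_8$. It gives $T/d_m=g$ for $n=q$, where the two directions represent the same cusp. For an even polygon, the translation reversing $A_{n-1}$ exchanges $n-2$ cylinders in pairs and rotates the middle one by a half turn. In the quotient, the middle cylinder has half its former circumference and is twisted twice. Hence $T/d_m=(n/2-1)+2=n/2+1$.

The form $\omega$ has two zeros of order $g-1$ for $n=2q$, zeros of orders $3$ and $1$ for $E_7$, and a single zero otherwise. Substituting into \eqref{eq:inv} gives Table \ref{tab:inv}.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lcccccc}
\toprule
&$g$&$-\chi(C)$&$c$&$T/d_m$&$e(\Xt_m)/d_m$&$\sigma(\Xt_m)/d_m$\\
\midrule
$W_D$&$2$&$a$&$c$&$\frac{20}3a$&$\frac{26}3a-\frac{2c}m$&$-4a$\\
$n=q$&$\frac{q-1}2$&$\frac12-\frac1q$&$1$&$\frac{q-1}2$&$(q-3)(\frac12-\frac1q-\frac1m)+\frac{q-1}2$&$-\frac{q^2-1}{4q}$\\
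$n=2q$&$\frac{q-1}2$&$1-\frac1q$&$2$&$q+1$&$(q-3)(1-\frac1q-\frac2m)+q+1$&$-\frac{(q+1)^2}{2q}$\\
$n$ a power of $2$&$\frac n4$&$1-\frac2n$&$2$&$\frac n2+1$&$(\frac n2-2)(1-\frac2n-\frac2m)+\frac n2+1$&$-\frac n4-1$\\
$E_7$&$3$&$\frac89$&$2$&$7$&$\frac{95}9-\frac8m$&$-\frac{35}9$\\
$E_8$&$4$&$\frac{14}{15}$&$2$&$8$&$\frac{68}5-\frac{12}m$&$-\frac{64}{15}$\\
\bottomrule
\end{tabular}
\medskip
\caption{The invariants of $\Xt_m$ for all $m\ge3$. The degree $d_m$ is given by \eqref{eq:deg}, and the genus and cusps of the base by \eqref{eq:genus}.}
\label{tab:inv}
\end{table}

\begin{remark}
For even polygons these values differ from \cite[Tables 2 and 3]{FL}, where the middle cylinder is counted once. The octagon provides a check. It generates $W_8$, for which $a=3/4$, and both the first and the fourth rows give $T=5d_m$ and $\sigma=-3d_m$.
\end{remark}

\subsubsection{Proofs of the main theorems}

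\begin{proof}[Proof of Theorem \ref{thm:all}]
Part (c) is Proposition \ref{prop:pi}. For (b), suppose $b=0$. By Proposition \ref{prop:base}, $g=2$ and $m=3$. The algebraically primitive curves in genus two are the components of the $W_D$ and the decagon curve \cite{Mc2}. Unless $C=W_5$, Table \ref{tab:index} shows that the deck group of $B_3\to C$ is $\SL_2(O/3)/\{\pm I\}$. This group contains $A_4$ and has order greater than $60$, so it does not act faithfully on the sphere by rotations. Hence $C=W_5$. Conversely, in that case $d_3=60$, $A=18$ and $s=20$, so $b=0$.

By \cite[Proposition 5.1]{FL}, part (a) now needs proof only in this last case. It is treated in \cite[\S6.6]{FL}, and it also follows directly from \eqref{eq:can}. The canonical class is $K_{\Xt}=7F+2S$, where $F$ is a fiber and $S$ is a section with $S^2=-3$. Since $K_{\Xt}\cdot S=1$, this class is nef, and $K_{\Xt}^2=16>0$.
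\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:W} and \ref{thm:known}]
The closure in Theorem \ref{thm:W} was found in \S\ref{sec:W}. All the numerical statements are contained in \eqref{eq:deg} and Tables \ref{tab:index} and \ref{tab:inv}. The first two assertions of Theorem \ref{thm:known} follow from Theorem \ref{thm:all}, because each surface in (i)--(iii) has at most two zeros.
\end{proof}

\end{document}
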